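\documentclass[12pt,leqno]{amsart}
\usepackage{a4,amssymb,amsthm,amsmath,enumerate}

\title{Null subspaces of Seifert matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nat}{\mathbb N}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\an}{\mathsf{an}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\vf}{\varphi}
\newcommand{\ovl}{\overline}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem*{qu*}{Questions}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\renewenvironment{proof}{\par\noindent {\em Proof:}}{\hfill$\Box$\medskip}

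\begin{document}

\begin{abstract}
The Taylor invariant is the best lower bound for the four-genus of a knot that can be obtained from its Seifert matrix.
This invariant is expressed here by signatures and discriminants, except in one case, which is decided by finitely many $\ell$-adic tests.
In particular, it is shown to be computable, and every algebraic concordance class of finite order is shown to contain a knot of four-genus at most two.
The main tool is a local-global principle for isotropy of hermitian forms over $\qq(t)$.

\medskip\noindent
{\sc Classification (MSC 2020):} 11E12, 11E39, 11E81, 57K10
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a \emph{Seifert matrix}, that is, an integer matrix of even size $2g$ with $\det(A-A^\tr)=1$.
For a field $E$ of characteristic $0$, a subspace $W$ of $E^{2g}$ is called \emph{null} if $w^\tr Aw'=0$ for all $w,w'\in W$.
We set
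$$\tau_E(A)\,=\,g-\max\{\dim W\mid W\text{ a null subspace of }E^{2g}\}\,.$$
The number $\tau(A)=\tau_\qq(A)$ is the \emph{Taylor invariant} of $A$.
L.~Taylor \cite{Tay79} showed that every knot with Seifert matrix $A$ has four-genus at least $\tau(A)$, and that some knot with Seifert matrix $A$ has smooth four-genus equal to $\tau(A)$.
Hence no better lower bound can be drawn from $A$.
In this article we determine $\tau(A)$.

The definition gives no procedure for this.
A search will find the null subspaces that exist, but it cannot show that there is no larger one.
The null subspaces of a given dimension are the rational points of a subvariety of a Grassmannian, and the classical Hasse principle can fail for this variety (Example~\ref{E:sharp}).
The condition $\tau(A)=0$ says that $A$ is algebraically slice, and it is characterised by the invariants of J.~Levine \cite{Lev69}.
For general $A$ only lower bounds seem to be known.
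They come from the Levine--Tristram signatures, or from the Witt index of $A+A^\tr$, as in \cite{LM19}.

The closest earlier work is due to C.~Livingston \cite{Liv11}.
He studies the hermitian form given by $(1-t)A+(1-t^{-1})A^\tr$ over $\qq(t)$.
Consider a symmetric irreducible factor $f$ of the Alexander polynomial $\det(tA-A^\tr)$.
At each root of $f$ on the unit circle, the signature function has two one-sided limits.
Let $s_f^0$ and $s_f^1$ be the largest absolute values, over all these roots, of half the sum and of half the difference of the two limits.
Livingston's bound for the four-genus is
$$r(A)=\tfrac12\max\nolimits_f\,(s_f^0+s_f^1)\,.$$
He shows that it gives the least rank in the Witt class of the hermitian form modulo torsion.
This leaves open what torsion can contribute.

The hermitian form has two residue forms at $f$, which are defined over the number field $\qq[t]/(f)$.
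Let $a_f$ be the sum of the ranks of their anisotropic parts, and set
$$\mu(A)=\tfrac12\max\nolimits_f\,a_f\,.$$
The number $a_f$ is read off from $s_f^0$, $s_f^1$, the multiplicity of $f$ and two discriminants (Proposition~\ref{P:explicit}).
The inequality $\mu(A)\leq\tau(A)$ is a slight refinement of Livingston's bound.
Our main result (Theorem~\ref{T:main}) is the converse.

\begin{thmA}
If $\mu(A)\neq 1$, then $\tau(A)=\mu(A)$.
If $\mu(A)=1$, then $\tau(A)$ is $1$ or $2$, and it is $2$ if and only if $\tau_{\qq_\ell}(A)=2$ for some prime $\ell$ in an explicit finite set.
\end{thmA}

It follows that $\tau(A)$ is computable (Corollary~\ref{C:algorithm}).
We know of no earlier algorithm for it.
The exceptional case does occur (Example~\ref{E:exception}).
We also find that torsion contributes very little (Corollary~\ref{C:signature} and Example~\ref{E:sharp}).

\begin{thmB}
We have $r(A)\leq\tau(A)\leq\max\{2,\,r(A)+1\}$, and both bounds are attained for every value of $r(A)$.
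In particular, every algebraic concordance class of finite order contains a knot of smooth four-genus at most $2$.
\end{thmB}

In Section~\ref{S:null} we show that $2\tau(A)$ is the rank of the anisotropic part of Livingston's hermitian form.
The argument adapts the degree reduction of Cassels \cite{Cas64}, as used by Amer \cite{Ame76} and Brumer \cite{Bru78} for pairs of quadratic forms.
To find this rank we need a criterion for isotropy, which is given by Theorem~\ref{T:LGP}.

\begin{thmC}
Let $k$ be a number field and let $\delta\in k[X]$ be monic, square-free and of positive even degree.
A hermitian form of rank at least $2$ with respect to $k(X)(\sqrt\delta)/k(X)$ is isotropic if and only if its trace form is isotropic over each of the following fields:
\begin{enumerate}[$(i)$]
\item $k_v(X)$, for every place $v$ of $k$;
\item the completion of $k(X)$ at $P$, for every monic irreducible $P\in k[X]$.
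\end{enumerate}
\end{thmC}

Local-global principles over function fields of curves over number fields were proved by Kato \cite{Kat86} for Galois cohomology in degree $3$, and by Pourchet \cite{Pou71} and Benoist \cite{Ben25} for representation by quadratic forms with constant coefficients.
A theorem of Suresh \cite{Sur20} bounds the dimension of anisotropic forms when the number field is totally imaginary.
These results do not decide whether a given form with nonconstant coefficients is isotropic, and we do not use them.

To prove Theorem~C we split off a $2$-fold Pfister form.
We then look for a polynomial value of the complementary form such that the Pfister form becomes isotropic at each of its roots.
This polynomial is obtained by strong approximation away from one auxiliary place.
That device goes back to Salberger's work on zero-cycles on conic bundles \cite{Sal88}; see also \cite{HW16}.

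In the exceptional case of Theorem~A we obtain a decision procedure and not a formula.

\begin{qu*}
\begin{enumerate}[$(1)$]
\item Can the condition $\tau_{\qq_\ell}(A)=2$ be expressed by Hilbert symbols attached to the factors of the Alexander polynomial over $\qq_\ell$?
\item Can $\tau(A)$ be computed in polynomial time, given an oracle for factoring integers?
\end{enumerate}
\end{qu*}

\section{Preliminaries}\label{S:prelim}

We follow \cite{Lam05} and \cite{Sch85} for the theory of quadratic and hermitian forms.
All fields have characteristic $0$, apart from the residue fields of $\ell$-adic fields, and all forms are regular.
The anisotropic part of a form $\vf$ is denoted by $\vf_\an$.

Let $E$ be a field.
For a monic irreducible $P\in E[X]$, we set $E_P=E[X]/(P)$ and denote by $E(X)_P$ the completion of $E(X)$ at $P$.
We further set $E(X)_\infty=E(\!(X^{-1})\!)$.
A quadratic form $\vf$ over $E(X)$ can be written as $\vf_0\perp P\vf_1$, where $\vf_0$ and $\vf_1$ are diagonal and their entries are units at $P$.
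The reductions $\ovl{\vf}_0$ and $\ovl{\vf}_1$ over $E_P$ are the \emph{first} and the \emph{second residue form} of $\vf$ at $P$.
The same applies at $\infty$, with $X^{-1}$ in place of $P$.

\begin{prop}[Springer]\label{P:Springer}
The anisotropic part of $\vf$ over $E(X)_P$ has dimension $\dim(\ovl{\vf}_0)_\an+\dim(\ovl{\vf}_1)_\an$.
\end{prop}
\begin{proof}
See \cite[Chap.~VI, \S1]{Lam05}.
\end{proof}

\begin{prop}[Milnor]\label{P:Milnor}
Let $\vf$ be a quadratic form over $E(X)$ whose second residue form at every monic irreducible $P\in E[X]$ is hyperbolic.
Then $\vf$ is Witt equivalent to a form defined over $E$.
If moreover $\vf$ is hyperbolic over $E(X)_X$ or over $E(X)_\infty$, then $\vf$ is hyperbolic.
\end{prop}
\begin{proof}
The first part is contained in \cite[Theorem 5.3]{Mil70}.
The second part follows, because an anisotropic form over $E$ stays anisotropic over a field of Laurent series over $E$.
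\end{proof}

Let $K=F(\sqrt\delta)$ be a quadratic field extension and let $h$ be a hermitian form with respect to $K/F$.
It has a diagonalisation $\la a_1,\dots,a_n\ra$ with $a_i\in F^\times$.
Its \emph{trace form} is the quadratic form $q_h\colon u\mapsto h(u,u)$ over $F$, and we have
$$q_h\simeq\la1,-\delta\ra\otimes\la a_1,\dots,a_n\ra\,.$$
We denote by $\rho(h)$ the rank of $h_\an$.

\begin{prop}\label{P:trace}
We have $\dim(q_h)_\an=2\rho(h)$.
If $q_h$ is isotropic, then its Witt index is at least $2$.
\end{prop}
\begin{proof}
By definition, $h$ is isotropic if and only if $q_h$ is isotropic.
The trace form of a hyperbolic hermitian plane is hyperbolic of dimension $4$.
Both claims follow.
\end{proof}

\begin{prop}[Landherr]\label{P:Landherr}
Let $K/F$ be a quadratic extension of number fields and let $h$ be a hermitian form of rank $n$ with respect to $K/F$.
Let $s$ be the largest absolute value of the signatures of $h$ at the real places of $F$ that become complex in $K$, with $s=0$ if there is no such place.
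Then $\rho(h)=\max\{s,\varepsilon\}$, where
$$\varepsilon=\begin{cases}
1&\text{if $n$ is odd,}\\
0&\text{if $n$ is even and $(-1)^{n/2}\det h$ is a norm from $K$,}\\
2&\text{otherwise.}\end{cases}$$
\end{prop}
\begin{proof}
This follows from \cite{Lan36}, or directly as follows.
Clearly $\rho(h)\geq\max\{s,\varepsilon\}$.
By the Hasse--Minkowski Theorem, $(q_h)_\an$ stays anisotropic over some completion of $F$.
At a place that splits in $K$, the form $q_h$ is hyperbolic.
At a real place that becomes complex, the anisotropic part of $h$ has rank at most $s$.
At a finite place that does not split, it has rank at most $2$, because quadratic forms of dimension at least $5$ over a local field are isotropic.
This rank is congruent to $n$ modulo $2$, and it is not $2$ when $\varepsilon=0$.
\end{proof}

\begin{prop}\label{P:local-u}
\begin{enumerate}[$(a)$]
\item An anisotropic quadratic form of dimension at least $3$ over $\rr(X)$ is definite at some ordering.
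\item For any prime $\ell$, every quadratic form of dimension at least $9$ over $\qq_\ell(X)$ is isotropic.
\end{enumerate}
\end{prop}
\begin{proof}
Part $(a)$ is \cite[Satz 22]{Wit37}.
Part $(b)$ is proved in \cite{PS10} for odd $\ell$ and in \cite{Lee13} for all $\ell$.
\end{proof}

\section{Null subspaces and hermitian forms}\label{S:null}

We fix a Seifert matrix $A$ of size $2g$ and set
$$S=A+A^\tr\qquad\text{and}\qquad J=A-A^\tr\,.$$
We write $S(a,b)=a^\tr Sb$ and $J(a,b)=a^\tr Jb$.
A subspace is null if and only if it is totally isotropic for both $S$ and $J$.
Note that $\det S$ is odd, and hence nonzero.

Let $E$ be a field, let $z$ be a variable and set $x=z^2$.
We denote the nontrivial automorphism of $E(z)/E(x)$ by a bar.
Consider the hermitian form
$$H(u,w)=\ovl{u}^{\,\tr}(S+zJ)\,w$$
on $E(z)^{2g}$.
Its determinant $D=\det(S+zJ)$ is a monic polynomial of degree $g$ in $x$ with $D(0)\neq0$.
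The substitution $z=\frac{t+1}{t-1}$ gives
$$S+zJ=(z-1)(tA-A^\tr)=\frac{2}{(1-t)(1-t^{-1})}\bigl((1-t)A+(1-t^{-1})A^\tr\bigr)\,.$$
Hence $H$ is a scalar multiple of the form in the introduction, and $D$ corresponds to the Alexander polynomial.
For $a,b\in E(x)^{2g}$, the trace form $q_H$ is given by
\begin{equation}\label{E:trace}
q_H(a+zb)=S(a,a)+2x\,J(a,b)-x\,S(b,b)\,.
\end{equation}
Its Gram matrix has determinant $x^{2g}D^2$.

\begin{thm}\label{T:null}
The anisotropic part of $H$ over $E(z)$ has rank $2\tau_E(A)$.
\end{thm}
\begin{proof}
Let $n$ be the Witt index of $H$ over $E(z)$.
A null subspace of $E^{2g}$ spans a totally isotropic subspace for $H$, so it has dimension at most $n$.
We have to find a null subspace of dimension $n$.

Consider the $n$-tuples of vectors in $E[z]^{2g}$ which form a basis of a totally isotropic subspace for $H$.
Choose such a tuple $(u_1,\dots,u_n)$ for which $\sum_i\deg u_i$ is minimal.
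Set $e_i=\deg u_i$ and let $c_i\in E^{2g}$ be the coefficient of $z^{e_i}$ in $u_i$.

Let $(\lambda_1,\dots,\lambda_n)\in E^n$ be nonzero.
Among the indices with $\lambda_j\neq0$, choose $j$ with $e_j$ maximal.
Replacing $u_j$ by $\sum_i\lambda_iz^{e_j-e_i}u_i$ gives another basis of the same subspace.
By minimality, the new vector has degree $e_j$, so its coefficient $\sum_i\lambda_ic_i$ of $z^{e_j}$ is nonzero.
Hence $c_1,\dots,c_n$ span a space $C$ of dimension $n$.
Moreover, any nonzero element of $C$ can be made into one of the $c_i$ without changing $C$.

The coefficient of $z^{e_i+e_j+1}$ in $H(u_i,u_j)$ is $\pm J(c_i,c_j)$.
Hence $J$ vanishes on $C$.
Suppose that $S$ does not vanish on $C$.
Then we may assume that $S(c,c)\neq0$ for $c=c_1$.
Set $e=e_1$ and let $c'$ be the coefficient of $z^{e-1}$ in $u_1$.
The vanishing of the coefficient of $z^{2e}$ in $H(u_1,u_1)$ gives
$$S(c,c)+2J(c,c')=0\,.$$
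In particular $c'\neq0$, so $e\geq1$.
Since $H(c,c)=S(c,c)\in E^\times$, the reflection
$$w\mapsto w-2\,\frac{H(c,w)}{S(c,c)}\,c$$
is an isometry of $H$ which maps $E[z]^{2g}$ to itself.
As $J(c,c_i)=0$, we have $\deg H(c,u_i)\leq e_i$, so the reflection does not raise the degree of any $u_i$.
The coefficient of $z^e$ in $H(c,u_1)$ is $S(c,c)+J(c,c')=\frac12S(c,c)$, so the reflection lowers the degree of $u_1$.
This contradicts the choice of the tuple.
Therefore $C$ is null.
\end{proof}

\section{The local-global principle for hermitian forms}\label{S:LGP}

We begin with an approximation lemma for polynomial zeros of a quadratic form.

\begin{lem}\label{L:approx}
Let $E$ be a field and let $\pi\in E[X]$ be nonconstant.
Let $q=\la c_1,\dots,c_M\ra$ with $M\geq5$, where the $c_i$ are polynomials whose irreducible factors divide $\pi$.
Assume that $q$ has Witt index at least $2$ over $E(X)$.
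For each monic irreducible factor $P$ of $\pi$, let $s_P\in E(X)_P^M$ be a nonzero vector with integral coordinates such that $q(s_P)=0$.
Then there exists $s\in E[X]^M$ with the following properties:
\begin{enumerate}[$(i)$]
\item $q(s)=0$.
\item $s$ is as close as we wish to $s_P$, for every $P$ dividing $\pi$.
\item Every common root of the first four coordinates of $s$ is a root of $\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $R=E[X][\pi^{-1}]$ and $\hat R=\prod_{P\mid\pi}E(X)_P$, and let $\hat s\in\hat R^M$ be given by the vectors $s_P$.
By the Chinese Remainder Theorem, $R$ is dense in $\hat R$.
Hence so is every coset of a nonzero ideal of $R$.
It suffices to find $s\in R^M$ satisfying $(i)$--$(iii)$, since such a vector lies in $E[X]^M$ when it is close enough to $\hat s$.

The form $q$ is unimodular over the principal ideal domain $R$, so any primitive isotropic vector lies in a hyperbolic plane which splits off.
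Hence, in suitable coordinates on $R^M$, we have
$$q=x_1x_2+x_3x_4+q'(w)\,.$$
Write $\hat s=(\hat x_1,\hat x_2,\hat x_3,\hat x_4,\hat w)$ in these coordinates.
The cone $q=0$ is geometrically irreducible and smooth away from the origin.
After a small displacement on this cone, we may therefore assume that $\hat x_1$ is invertible in $\hat R$.
We choose a nonzero $x_1\in R$ close to $\hat x_1$, then $x_3\in1+x_1R$ close to $\hat x_3$, then $w\in R^{M-4}$ close to $\hat w$, and then $x_4\in-q'(w)+x_1R$ close to $\hat x_4$.
The element $x_2=-(x_3x_4+q'(w))/x_1$ lies in $R$ and is close to $\hat x_2$.
We obtain an isotropic vector $s_0\in R^M$ close to $\hat s$.
It is primitive, because $x_1$ and $x_3$ are coprime.

To achieve $(iii)$, choose an isotropic vector $e\in R^M$ with $q(s_0+e)=1$.
Let $w_1,\dots,w_{M-2}$ be a basis of the orthogonal complement of $Rs_0\oplus Re$.
For $j\in\nat$ and $\gamma\in E^{M-2}$, set
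$$w_\gamma=\pi^j\sum\nolimits_i\gamma_iw_i\qquad\text{and}\qquad s_\gamma=s_0+w_\gamma-q(w_\gamma)\,e\,.$$
Then $q(s_\gamma)=0$.
We fix $j$ so large that $s_\gamma$ is close to $s_0$ for all $\gamma$.

Let $\theta$ be an element of an algebraic closure $\ovl E$ with $\pi(\theta)\neq0$.
The map $\gamma\mapsto s_\gamma(\theta)$ on $\ovl E{}^{M-2}$ is injective.
If the first four coordinates of $s_\gamma(\theta)$ vanish, then the remaining ones give a zero of $\la c_5(\theta),\dots,c_M(\theta)\ra$.
The set of these $\gamma$ thus has dimension at most $M-5$.
As $\theta$ varies, these sets cover a constructible set of dimension at most $M-4$.
Since $E$ is infinite, some $\gamma\in E^{M-2}$ lies outside of it, and $s=s_\gamma$ satisfies $(iii)$.
\end{proof}

For the rest of this section, let $k$ be a number field and let $\delta\in k[X]$ be monic, square-free and of positive even degree.
Suppose given $d\in k[X]\setminus\{0\}$ and a monic square-free $\pi\in k[X]$ which is divisible by all irreducible factors of $\delta d$.
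We consider the $2$-fold Pfister form
$$\nu=\la1,-\delta,-d,\delta d\ra\,.$$
Let $E/k$ be a field extension.
For $\theta$ algebraic over $E$ with $\pi(\theta)\neq0$, evaluating the coefficients of $\nu$ at $\theta$ gives a form $\nu_\theta$ over $E(\theta)$.
We call a polynomial $a\in E[X]$ \emph{admissible over $E$} if it is coprime to $\pi$ and $\nu_\theta$ is isotropic over $E(\theta)$ for every root $\theta$ of $a$.

\begin{lem}\label{L:open}
Let $v$ be a place of $k$ and $e\in\nat$.
In the space of polynomials of degree at most $e$ over $k_v$, those which are admissible over $k_v$ form an open set.
\end{lem}
\begin{proof}
Let $a$ be admissible and let $a'$ be close to $a$.
Then $a'$ is coprime to $\pi$.
Every root $\theta'$ of $a'$ either has large absolute value or is close to a root $\theta$ of $a$.

In the first case, $\delta(\theta')/\theta'^{\,\deg\delta}$ is close to $1$.
Hence $\delta(\theta')$ is a square in $k_v(\theta')$, and $\nu_{\theta'}$ is isotropic.

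In the second case we have $k_v(\theta)\subseteq k_v(\theta')$.
For finite $v$ this is Krasner's Lemma, and for real $v$ it holds because a nonreal $\theta$ has positive distance from $\rr$.
The quotients $\delta(\theta')/\delta(\theta)$ and $d(\theta')/d(\theta)$ are close to $1$, so they are squares in $k_v(\theta')$.
Hence $\nu_{\theta'}$ is isometric to $\nu_\theta$ over $k_v(\theta')$, and it is isotropic.
\end{proof}

\begin{thm}\label{T:LGP}
Let $\vf$ be a quadratic form of dimension at least $2$ over $k(X)$ and let $q=\la1,-\delta\ra\otimes\vf$.
Assume that $q$ is isotropic over $k_v(X)$ for every place $v$ of $k$, and over $k(X)_P$ for every monic irreducible $P\in k[X]$.
Then $q$ is isotropic over $k(X)$.
\end{thm}
\begin{proof}
After scaling we may write
$$q=\nu\perp-\psi\qquad\text{with}\qquad\nu=\la1,-\delta,-d,\delta d\ra\quad\text{and}\quad\psi=\la g_1,\dots,g_m\ra\,,$$
where $d,g_1,\dots,g_m\in k[X]\setminus\{0\}$.
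As $\delta$ is a square in $k(X)_\infty$, the form $\nu$ is hyperbolic over $k(X)_\infty$.
If $m=0$, then the Pfister form $\nu$ is also hyperbolic over every $k(X)_P$, and the claim follows by Proposition~\ref{P:Milnor}.
We may thus assume that $m\geq2$.
Let $T$ be the set of monic irreducible factors of $\delta dg_1\cdots g_m$, and let $\pi$ be their product.

For $P\in T$, the hypothesis gives vectors $u_P$ and $y_P$ over $k(X)_P$ with
$$\nu(u_P)=\psi(y_P)\neq0\,.$$
After scaling, we may assume that their coordinates are integral.
Let $n_P$ be the valuation of $\psi(y_P)$.
Set $b=\prod_{P\in T}P^{n_P}$ and fix $N>\max_{P\in T}n_P$.
Choose $y_0\in k[X]^m$ with $y_0\equiv y_P\bmod P^N$ for all $P\in T$.
For a field extension $E/k$ and $w\in E[X]^m$, we set
$$a_w=\psi(y_0+\pi^Nw)/b\,.$$
This is a polynomial, $a_0$ is coprime to $\pi$, and $a_w\equiv a_0\bmod\pi$.

We claim that there exists $w\in k[X]^m$ such that $a_w$ is admissible over $k$.

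Fix $\alpha,\beta\in k[X]$ with $\alpha a_0+\beta\pi=1$.
Let $\Sigma$ be a finite set of places of $k$ which contains the archimedean and the dyadic places and is so large that, outside of $\Sigma$, the coefficients of $\alpha,\beta,\pi,y_0,g_1,\dots,g_m$ are integral and the leading coefficient of $d$ is a unit.
By Tsen's Theorem, $\nu$ is isotropic over $k'(X)$ for some finite extension $k'/k$.
By Chebotarev's Theorem, there is a place $v_0\notin\Sigma$ such that $k'$ embeds into $k_{v_0}$ over $k$.
We consider three kinds of places.

First, over $k_{v_0}$ the form $\nu$ has an isotropic vector whose coordinates are coprime polynomials.
Evaluating this vector shows that $\nu_\theta$ is isotropic over $k_{v_0}(\theta)$ whenever $\pi(\theta)\neq0$.
Hence $a_w$ is admissible over $k_{v_0}$ for every $w$.

Next, let $v\notin\Sigma$, let $\mc O_v$ be the valuation ring of $k_v$, and assume that $w\in\mc O_v[X]^m$.
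Since $b$ and $\pi$ are monic and $b\pi$ divides $\pi^N$, we have $a_0\in\mc O_v[X]$ and $a_w\in a_0+\pi\mc O_v[X]$.
Let $\theta$ be a root of $a_w$ in an algebraic closure of $k_v$.
If $\theta$ is not integral, then $\delta(\theta)/\theta^{\deg\delta}$ has residue $1$, so $\delta(\theta)$ is a square in $k_v(\theta)$.
If $\theta$ is integral, then $\pi(\theta)$ divides $a_0(\theta)$, so the relation $\alpha a_0+\beta\pi=1$ shows that $\pi(\theta)$ is a unit.
Then $\delta(\theta)$ and $d(\theta)$ are units in the nondyadic local field $k_v(\theta)$.
In both cases $\nu_\theta$ is isotropic.
Hence $a_w$ is admissible over $k_v$.

Finally, let $v\in\Sigma$.
Since $\delta$ is not a square in $k_v(X)$, the hypothesis and Proposition~\ref{P:trace} show that $q$ has Witt index at least $2$ over $k_v(X)$.
For $P\in T$, the field $k(X)_P$ embeds into the completion of $k_v(X)$ at each irreducible factor of $P$.
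We apply Lemma~\ref{L:approx} over $k_v$ to the images of the vectors $(u_P,y_P)$.
This yields $u_v\in k_v[X]^4$ and $w_v\in k_v[X]^m$ with
$$\nu(u_v)=\psi(y_0+\pi^Nw_v)=b\,a_{w_v}$$
and such that $u_v(\theta)\neq0$ whenever $\pi(\theta)\neq0$.
If $\theta$ is a root of $a_{w_v}$, then $\pi(\theta)\neq0$, so $u_v(\theta)$ is an isotropic vector for $\nu_\theta$.
Hence $a_{w_v}$ is admissible over $k_v$.

Let $e$ be a bound for the degrees of the $w_v$ with $v\in\Sigma$.
We apply strong approximation away from $v_0$ to each coefficient.
This gives $w\in k[X]^m$ of degree at most $e$ which is integral at all places outside of $\Sigma\cup\{v_0\}$ and close to $w_v$ for every $v\in\Sigma$.
By the three cases above and Lemma~\ref{L:open}, $a_w$ is admissible over $k_v$ for every place $v$.
So, for any root $\theta$ of $a_w$, the form $\nu_\theta$ is isotropic over all completions of the number field $k(\theta)$.
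By the Hasse--Minkowski Theorem it is isotropic over $k(\theta)$.
This proves the claim.

With $w$ as in the claim, set $c=\psi(y_0+\pi^Nw)=b\,a_w$ and consider the form $\nu\perp-c\nu$.
For $P\in T$, the quotient $c/\nu(u_P)$ has residue $1$ at $P$, so it is a square in $k(X)_P$.
Hence the Pfister form $\nu\perp-c\nu$ is hyperbolic over $k(X)_P$.
If $P$ divides $a_w$, then $\nu$ is hyperbolic over $k(X)_P$, by admissibility and Proposition~\ref{P:Springer}.
At any other $P$, all coefficients of $\nu\perp-c\nu$ are units.
Thus all second residue forms are hyperbolic.
As $\nu$ is hyperbolic over $k(X)_\infty$, Proposition~\ref{P:Milnor} shows that $\nu\perp-c\nu$ is hyperbolic.
Therefore $\nu$ represents $c$.
Since $\psi$ also represents $c$ and $c\neq0$, the form $q$ is isotropic.
\end{proof}

This proves Theorem~C, as the other implication there is trivial.

\section{Local invariants of a Seifert matrix}\label{S:local}

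We return to the notation of Section~\ref{S:null}, with $E=\qq$.
For a place $v$ of $\qq$ we write $\tau_v(A)=\tau_{\qq_v}(A)$.
For a monic irreducible $P\in\qq[x]$ and for $P=\infty$, we denote by $a_P$ half the dimension of the anisotropic part of $q_H$ over $\qq(x)_P$.
By Theorem~\ref{T:null} and Proposition~\ref{P:trace}, we have
\begin{equation}\label{E:easy}
\tau_v(A)\leq\tau(A)\qquad\text{and}\qquad a_P\leq2\tau(A)\,.
\end{equation}

For a real number $\xi<0$ with $D(\xi)\neq0$, let $\sigma(\xi)$ be the signature of the complex hermitian matrix $S+\sqrt\xi\,J$.
This is the Levine--Tristram signature at the point $t=(\sqrt\xi+1)/(\sqrt\xi-1)$ of the unit circle.
It vanishes for $\xi$ near $-\infty$, because $\sqrt{-1}\,J$ has signature $0$.
For any $\xi<0$, let $\sigma_+(\xi)$ and $\sigma_-(\xi)$ be the one-sided limits of $\sigma$ at $\xi$.
For a monic irreducible factor $P$ of $D$, we set
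$$s_P^0=\max\nolimits_\xi\tfrac12|\sigma_+(\xi)+\sigma_-(\xi)|\qquad\text{and}\qquad s_P^1=\max\nolimits_\xi\tfrac12|\sigma_+(\xi)-\sigma_-(\xi)|\,,$$
where $\xi$ runs over the negative roots of $P$.
A maximum over the empty set is taken to be $0$.
We define
$$r(A)=\tfrac12\max\nolimits_{P\mid D}\,(s_P^0+s_P^1)\qquad\text{and}\qquad\mu(A)=\tfrac12\max\nolimits_{P\mid D}\,a_P\,.$$

Let $P$ be a monic irreducible factor of $D$.
If the class $\ovl x$ of $x$ in $\qq[x]/(P)$ is a square, then $q_H$ is hyperbolic over $\qq(x)_P$ and $P$ has no negative root, so $a_P=s_P^0=s_P^1=0$.
The other factors $P$, which we call \emph{inert}, correspond to the symmetric irreducible factors of the Alexander polynomial.
Hence our definitions agree with those in the introduction.
For inert $P$, write $H\simeq H_0\perp PH_1$, where $H_0$ and $H_1$ are diagonal and their entries are units at $P$.
Their reductions are hermitian forms $h_P^0$ and $h_P^1$ with respect to the quadratic extension of $\qq[x]/(P)$ generated by $\sqrt{\ovl x}$.

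\begin{prop}\label{P:explicit}
Let $P$ be an inert factor of $D$.
The ranks of $h_P^0$ and $h_P^1$ have the same parity as the multiplicity of $P$ in $D$, and
$$a_P=\max\{s_P^0,\varepsilon_P^0\}+\max\{s_P^1,\varepsilon_P^1\}\,,$$
where $\varepsilon_P^i\in\{0,1,2\}$ is the number attached to $h_P^i$ in Proposition~\ref{P:Landherr}.
\end{prop}
\begin{proof}
The determinant of a diagonalisation of $H$ differs from $D$ by a norm from $\qq(z)$, and norms have even valuation at $P$.
As $H$ has even rank, this gives the parities.
By Propositions~\ref{P:Springer} and~\ref{P:trace} we have $a_P=\rho(h_P^0)+\rho(h_P^1)$.
The real places of $\qq[x]/(P)$ that become complex correspond to the negative roots $\xi$ of $P$.
Since $P$ changes sign at $\xi$, the two limits $\sigma_\pm(\xi)$ are the sum and the difference of the signatures of $h_P^0$ and $h_P^1$ at this place.
Hence $s_P^i$ is the largest absolute value of a signature of $h_P^i$, and Proposition~\ref{P:Landherr} applies.
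\end{proof}

The other points of the projective line give no further information.

\begin{lem}\label{L:other-points}
We have $a_\infty=0$.
For any monic irreducible $P\in\qq[x]$ which does not divide $D$, there is a place $v$ of $\qq$ such that $a_P\leq2\tau_v(A)$.
\end{lem}
\begin{proof}
By \eqref{E:trace}, the form $x^{-1}q_H$ is integral at $\infty$, and its reduction is $2J(a,b)-S(b,b)$.
This form is regular and vanishes on the subspace $b=0$, so it is hyperbolic.
Hence $a_\infty=0$.

Let $P=x$.
Completing the square in $a$ in \eqref{E:trace} shows that the residue forms of $q_H$ are $S$ and $-S$.
Hence $a_P=\dim S_\an$.
By the Hasse--Minkowski Theorem, $S_\an$ stays anisotropic over some $\qq_v$.
As null subspaces are totally isotropic for $S$, we get $a_P\leq2\tau_v(A)$.

Now assume that $P$ does not divide $xD$.
Then $q_H$ is unimodular at $P$, so $2a_P$ is the dimension of the anisotropic part of the reduction of \eqref{E:trace} modulo $P$.
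This anisotropic part stays anisotropic over some completion $L$ of the number field $\qq[x]/(P)$.
Let $v$ be the place with $\qq_v\subseteq L$.
If $W$ is a null subspace of $\qq_v^{2g}$, then $W\oplus W$ spans a totally isotropic subspace for the reduction over $L$.
Hence $2a_P\leq4\tau_v(A)$.
\end{proof}

\begin{lem}\label{L:real}
We have $\tau_\rr(A)=\frac12\max|\sigma|\leq r(A)\leq\mu(A)$.
\end{lem}
\begin{proof}
Let $h$ be the anisotropic part of $H$ over $\rr(z)$, which has rank $2\tau_\rr(A)$ by Theorem~\ref{T:null}.
Clearly $|\sigma|\leq2\tau_\rr(A)$.
Assume that $\tau_\rr(A)\geq1$.
By Proposition~\ref{P:local-u}, the trace form $q_h$ is definite at some ordering, and hence on some open interval.
As $q_h$ is a multiple of $\la1,-x\ra$, this interval consists of negative numbers, and on it we have $|\sigma|=2\tau_\rr(A)$.
Since $\sigma$ vanishes near $-\infty$, there is a negative root $\xi$ of some factor $P$ of $D$ with $|\sigma_+(\xi)|=2\tau_\rr(A)$.
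Then $2\tau_\rr(A)\leq s_P^0+s_P^1\leq2r(A)$.
The last inequality of the statement follows from Proposition~\ref{P:explicit}.
\end{proof}

We fix a diagonalisation $H\simeq\la f_1,\dots,f_{2g}\ra$ with $f_i\in\qq[x]\setminus\{0\}$.
Let $\pi$ be the product of the distinct monic irreducible factors of $xf_1\cdots f_{2g}$.
We call a prime $\ell$ \emph{good} if it is odd, the leading coefficients of $f_1,\dots,f_{2g}$ are $\ell$-adic units, and $\pi$ has $\ell$-integral coefficients and is separable modulo $\ell$.
The remaining primes are called \emph{bad}.
They form a finite set, which can be computed from $A$.

\begin{lem}\label{L:l-adic}
We have $\tau_\ell(A)\leq2$ for every prime $\ell$, and $\tau_\ell(A)\leq1$ if $\ell$ is good.
\end{lem}
\begin{proof}
The anisotropic part of $q_H$ over $\qq_\ell(x)$ has dimension $4\tau_\ell(A)$, by Theorem~\ref{T:null}.
So the first claim follows from Proposition~\ref{P:local-u}.

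Let $\ell$ be good.
Set $d=(-1)^gf_1\cdots f_{2g}$ and consider over $\qq_\ell(x)$ the form
$$\psi=\la1,-x\ra\otimes\la f_1,\dots,f_{2g},-1,d\ra\,.$$
The second factor has even dimension and trivial discriminant.
Hence $\psi$ lies in $I^3$, the third power of the fundamental ideal of the Witt ring.
Let $P$ be a monic irreducible factor of $\pi$ in $\qq_\ell[x]$.
The second residue form of $\psi$ at $P$ lies in $I^2$, by \cite[\S5]{Mil70}.
As $\ell$ is good, it is a diagonal form whose entries are units in the nondyadic local field $\qq_\ell[x]/(P)$.
Such a form in $I^2$ is hyperbolic.
At all other $P$, the entries of $\psi$ are units.

By Proposition~\ref{P:Milnor}, $\psi$ is Witt equivalent to a form defined over $\qq_\ell$.
Evaluating at an element of $\qq_\ell$ which is not a root of $\pi$ shows that this form lies in $I^3\qq_\ell=0$.
Therefore $q_H$ is Witt equivalent over $\qq_\ell(x)$ to $\la1,-x\ra\otimes\la1,-d\ra$, which has dimension $4$.
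\end{proof}

\section{The Taylor invariant}\label{S:main}

We can now prove Theorem~A.

\begin{thm}\label{T:main}
If $\mu(A)\neq1$, then $\tau(A)=\mu(A)$.
If $\mu(A)=1$, then $\tau(A)=2$ when $\tau_\ell(A)=2$ for some bad prime $\ell$, and $\tau(A)=1$ otherwise.
\end{thm}
\begin{proof}
Assume first that $\mu(A)=0$.
Then $q_H$ is hyperbolic over $\qq(x)_P$ for $P=\infty$ and for every $P$ dividing $D$, and it is unimodular at every $P$ not dividing $xD$.
We apply Proposition~\ref{P:Milnor} with the variable $X=x^{-1}$ and obtain that $q_H$ is hyperbolic.
Hence $\tau(A)=0$, by Theorem~\ref{T:null}.

Assume now that $\mu(A)\geq1$.
We claim that
$$\tau(A)=\max\bigl\{\mu(A),\ \max\nolimits_\ell\tau_\ell(A)\bigr\}\,,$$
where $\ell$ runs over all primes.
By \eqref{E:easy}, the right-hand side is at most $\tau(A)$.
Let $h$ be the anisotropic part of $H$ over $\qq(z)$.
It has rank $2\tau(A)\geq2$.
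Set $X=(x-1)^{-1}$.
Then $\qq(x)=\qq(X)$, and $x$ lies in the square class of $\delta=X(X+1)$.
So Theorem~\ref{T:LGP} applies to the anisotropic form $q_h$.
It shows that $q_h$ stays anisotropic over $\qq_v(x)$ for some place $v$, or over $\qq(x)_P$ for some $P$, possibly $P=\infty$.
In the first case we have $\tau(A)=\tau_v(A)$, by Theorem~\ref{T:null}.
In the second case we have $2\tau(A)=a_P$, so Lemma~\ref{L:other-points} gives $\tau(A)\leq\mu(A)$ or $\tau(A)\leq\tau_v(A)$ for some place $v$.
As $\tau_\rr(A)\leq\mu(A)$ by Lemma~\ref{L:real}, the claim follows.

The statement is now a consequence of Lemma~\ref{L:l-adic}.
\end{proof}

\begin{cor}\label{C:algorithm}
There is an algorithm which computes $\tau(A)$ from $A$.
\end{cor}
\begin{proof}
We diagonalise $H$ and factor $D$.
By Proposition~\ref{P:explicit}, computing $\mu(A)$ amounts to finding signs at real places and testing whether certain elements of number fields are norms from quadratic extensions.
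By Hasse's Norm Theorem, each test involves only finitely many Hilbert symbols.
If $\mu(A)=1$, we have to decide for each of the finitely many bad primes $\ell$ whether $\qq_\ell^{2g}$ has a null subspace of dimension $g-1$.
This is a first-order sentence, and the theory of $\qq_\ell$ is decidable by \cite{AK66}.
\end{proof}

\begin{cor}\label{C:signature}
We have $r(A)\leq\tau(A)\leq\max\{2,\,r(A)+1\}$.
If $r(A)\geq2$ and all symmetric irreducible factors of the Alexander polynomial have odd multiplicity, then $\tau(A)=r(A)$.
\end{cor}
\begin{proof}
By Lemma~\ref{L:real} and Theorem~\ref{T:main}, we have
$$r(A)\leq\mu(A)\leq\tau(A)\leq\max\{2,\mu(A)\}\,.$$
Let $P$ be an inert factor of $D$.
If $s_P^i\neq0$, then $s_P^i$ has the parity of the rank of $h_P^i$, and hence $s_P^i\geq\varepsilon_P^i$.
By Proposition~\ref{P:explicit}, we thus have $a_P\leq4$ if $s_P^0=s_P^1=0$, and $a_P\leq s_P^0+s_P^1+2$ otherwise.
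This gives the first statement.

If $P$ has odd multiplicity, then $\varepsilon_P^0=\varepsilon_P^1=1$.
In this case $a_P=s_P^0+s_P^1$ if $P$ has a negative root, and $a_P=2$ otherwise.
Under the hypotheses of the second statement, it follows that $\mu(A)=r(A)\geq2$.
\end{proof}

\begin{cor}\label{C:torsion}
If the algebraic concordance class of $A$ has finite order, then $\tau(A)\leq2$, and $A$ is a Seifert matrix of a knot of smooth four-genus at most~$2$.
\end{cor}
\begin{proof}
For some $n\geq1$, the block sum of $n$ copies of $A$ has a null subspace of half dimension.
Hence $n\sigma=0$, so $r(A)=0$, and Corollary~\ref{C:signature} gives $\tau(A)\leq2$.
The last part follows by Taylor's realisation result \cite{Tay79}, recalled in the introduction.
\end{proof}

For integers $a\neq0$ and $c$, let $A(a,c)$ denote the Seifert matrix $\left(\begin{smallmatrix}a&1\\0&c\end{smallmatrix}\right)$.
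Its hermitian form is $\la2a,\,2a(x+4ac-1)\ra$.
The first example completes the proof of Theorem~B.

\begin{ex}\label{E:sharp}
Let $n\in\nat$ and let $B_n$ be the block sum of $n$ copies of $A(1,5)$.
Its signature function is $2n$ on the interval $(-19,0)$ and $0$ to the left of it.
Hence $r(B_n)=n$.
As $B_n$ has size $2n$, we get $\tau(B_n)=n$.

Now consider $A=A(1,4)\oplus-A(2,2)\oplus B_n$.
Its hermitian form is
$$H\simeq\la2,-1\ra\perp(x+15)\la2,-1\ra\perp n\times\la2,\,2(x+19)\ra\,.$$
The signature function is that of $B_n$, and $r(A)=n$.
For $P=x+15$, the residue forms over $\qq(\sqrt{-15})$ are
$$h_P^0=\la2,-1\ra\perp n\times\la2,8\ra\qquad\text{and}\qquad h_P^1=\la2,-1\ra\,.$$
As $2$ is not a square modulo $5$, it is not a norm from $\qq(\sqrt{-15})$.
Hence $a_P=\max\{2n,2\}+2$.
With \eqref{E:easy} and Corollary~\ref{C:signature} we conclude that
$$\tau(A)=\max\{2,\,n+1\}\,.$$
For $n\geq2$, Lemmas~\ref{L:real} and~\ref{L:l-adic} give $\tau_v(A)\leq n$ for all places $v$.
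So $A$ has a null subspace of dimension $2$ over every completion of $\qq$, but not over $\qq$.
In particular, Condition $(ii)$ cannot be omitted from Theorem~C.
\end{ex}

Both outcomes occur in the exceptional case of Theorem~\ref{T:main}.

\begin{ex}\label{E:exception}
For $A(1,1)$ we have $\mu=\tau=1$.
Now consider the matrix $A=A(1,1)\oplus-A(2,5)$.
Then
$$H\simeq\la2,\,2(x+3),\,-1,\,-(x+39)\ra\,.$$
At each of the two factors $x+3$ and $x+39$ of $D$, the second residue form has rank $1$, and the first one has rank $3$ and signature $-1$.
Hence $\mu(A)=1$.
On the other hand, $S\simeq\la2,-1\ra\perp3\la2,-13\ra$ is anisotropic over $\qq_3$.
So there is no nonzero null subspace over $\qq_3$, and $\tau(A)=\tau_3(A)=2$.
In particular, Condition $(i)$ cannot be omitted from Theorem~C either.
Indeed, $a_P\leq2$ for $P$ dividing $D$, and the same holds for $P$ not dividing $xD$, by Proposition~\ref{P:Landherr} and since $|\sigma|\leq2$.
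So the anisotropic form $q_H$ is isotropic over the completion of $\qq(x)$ at every point except $x=0$; after the change of variable in the proof of Theorem~\ref{T:main}, this one point remains to be considered.
There $q_H$ is anisotropic, because $S$ is.
Thus this example shows that the obstruction can be confined to the single point $x=0$, which does not divide $D$, and it is in this restricted sense, with Condition $(ii)$ imposed only at the factors of $D$, that Condition $(i)$ is needed here.
\end{ex}

\end{document}
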